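\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}

\newcommand{\Res}{\mathsf{Res}}
\newcommand{\Sync}{\mathsf{Sync}}
\newcommand{\CSP}{\mathsf{CSP}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title{Complexity Dichotomies for Right-Resolving\\ and Synchronizing Factors}
\author{Claude}
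\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A road colouring is a right-resolving homomorphism onto a graph with one vertex.
We study the two decision problems obtained by replacing that graph with an
arbitrary strongly connected graph $H$: does a given strongly connected graph
admit a right-resolving homomorphism onto $H$, and does it admit a synchronizing
one? For every $H$ we prove that the first problem is equivalent to an explicit
constraint satisfaction problem, and hence is in P or NP-complete. In the hard
case the second problem is NP-complete as well, and this happens already for a
graph with two vertices. Furthermore, if the adjacency matrix of $H$ is a
$0$-$1$ matrix with distinct rows, we classify the second problem completely: it
is in P if $H$ is bunchy, and NP-complete otherwise.
\end{abstract}

\section{Introduction}

The road colouring theorem turns a search through exponentially many automata
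into a simple test on a graph. It was conjectured by Adler, Goodwyn and
Weiss~\cite{agw} and proved by Trahtman~\cite{trahtman}, and it says that a
strongly connected graph of constant out-degree underlies a synchronizing
automaton iff it is aperiodic. In particular, the existence of a synchronizing
colouring can be decided in polynomial time.

In symbolic dynamics a colouring is a special case of a \emph{right-resolver},
a graph homomorphism $G\to H$ that is bijective on the edges leaving each vertex.
It makes $G$ a deterministic automaton whose inputs are the paths of $H$.
Ashley, Marcus and Tuncel~\cite{amt} use such maps to classify one-sided Markov
chains. They give rise to two partial orders on graphs:
\begin{enumerate}[label=(\arabic*)]
\item $H\le_R G$ if there is a right-resolver from $G$ onto $H$, and
\item $H\le_S G$ if there is a synchronizing right-resolver from $G$ onto $H$.
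\end{enumerate}
Whether a \emph{given} right-resolver synchronizes can be tested in polynomial
time~\cite{macdonald}, and the road colouring theorem decides $H\le_S G$ when
$H$ has one vertex. Our aim is to determine how far this tractability extends.
For a fixed strongly connected graph $H$, let $\Res(H)$ and $\Sync(H)$ be the
problems of deciding (1) and (2) for a strongly connected input graph $G$.

The problem $\Res(H)$ resembles a constraint satisfaction problem, but its
instances are very restricted. Each vertex carries exactly one constraint,
which relates it to its successors. Moreover, strong connectivity forces every
part of $G$ to feed back into every other part, so that we cannot name constants
by including a closed copy of $H$. In Section~\ref{sec:hubs} we overcome the
second obstacle with a gadget called a \emph{hub}. It has any number of exits and
forces their values, up to an automorphism of $H$ (Lemma~\ref{lem:hub}).

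In Section~\ref{sec:res} we associate to $H$ a finite relational structure
$\A_H$ and show that it controls $\Res(H)$. This gives a dichotomy for all $H$
(Theorem~\ref{thm:res}). The reduction produces graphs that have either a
synchronizing right-resolver or no right-resolver at all. Consequently both
orders are NP-complete to decide, even for the target with adjacency matrix
$\mat{2&1\\2&1}$.

Synchronization is also a source of hardness by itself. In
Section~\ref{sec:sync} we consider targets whose adjacency matrix is a $0$-$1$
matrix with distinct rows. For these we prove that $\Sync(H)$ is in P if $H$ is
\emph{bunchy}, and NP-complete otherwise (Theorem~\ref{thm:sync}). For instance,
there is a graph $H$ on three vertices with $\Res(H)$ in P and $\Sync(H)$
NP-complete. We do not classify $\Sync(H)$ for all targets; the remaining cases
are described in Section~\ref{sec:con}.

\medskip
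\textbf{Related work.}
The closest work is that of MacDonald~\cite{macdonald}, whose terminology we
follow. That paper introduces bunchy graphs, gives polynomial-time algorithms
for several tasks involving right-resolvers, and studies the $O(G)$ conjecture
of~\cite{amt}; see also Morrison~\cite{morrison}. The periodic road colouring
theorem~\cite{bp,bf} shows that $\Sync(H)$ is in P when $H$ is a cycle whose
edges all have the same multiplicity. We know of no earlier classification of
$\Res(H)$ or $\Sync(H)$.

Up to reversing edges, right-resolvers are the graph fibrations of Boldi and
Vigna~\cite{bv}. The corresponding complexity question for coverings of
undirected graphs was raised by Abello, Fellows and Stillwell~\cite{afs}. For
locally surjective homomorphisms a dichotomy was proved by Fiala and
Paulusma~\cite{fp}. The product graphs in Section~\ref{sec:res} play the role of
the multicovers of Kratochv\'il, Proskurowski and Telle~\cite{kpt}. The last
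step of Theorem~\ref{thm:res} is the dichotomy theorem of Bulatov~\cite{bulatov}
and Zhuk~\cite{zhuk}, which is not needed for Theorem~\ref{thm:sync}.

\section{Preliminaries}
\label{sec:pre}

A \emph{graph} is a finite directed graph, possibly with loops and parallel
edges, in which every vertex has an outgoing edge. Graphs are given by their
lists of edges, and paths may repeat vertices and edges. We write $t(e)$ for the
target of an edge $e$, and $\out(u)$ for the multiset of targets of the edges
leaving $u$. Its members are the \emph{successors} of $u$.

\begin{assumptions}
Throughout the paper $H$ is a fixed strongly connected graph with $n$ vertices
and adjacency matrix $A$. Running times are polynomial for fixed $H$.
\end{assumptions}

\begin{definition}
A \emph{right-resolver} $\Phi\colon G\to H$ is a graph homomorphism that maps the
edges leaving $u$ bijectively onto the edges leaving $\Phi(u)$, for each vertex
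$u$. A \emph{state map} is a function $h\colon V(G)\to V(H)$ with
\begin{equation}\label{eq:state}
  h(\out(u))=\out(h(u))\qquad\text{as multisets, for all } u\in V(G).
\end{equation}
We call $h(u)$ the \emph{value} of $u$.
\end{definition}

\begin{remark}\label{rem:state}
The state maps are precisely the vertex parts of right-resolvers. If $H$ has no
parallel edges, a state map determines its right-resolver. The image of a state
map is closed under successors, so state maps and right-resolvers are
surjective. In particular, every state map $H\to H$ is the vertex part of an
automorphism.
\end{remark}

\begin{definition}
Let $\Phi\colon G\to H$ be a right-resolver. A path $w$ of $H$ starting at
$\Phi(u)$ has a unique lift starting at $u$, whose endpoint we denote by
$u\cdot w$. Two vertices $u,u'$ with the same value are \emph{mergeable} if
$u\cdot w=u'\cdot w$ for some $w$. If all such pairs are mergeable, $\Phi$ is
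\emph{synchronizing}.
\end{definition}

By merging pairs one after another, $\Phi$ is synchronizing iff each fibre is
sent to a single vertex by some path. Mergeability is a reachability question
on pairs of vertices. Hence $\Res(H)$ and $\Sync(H)$ belong to NP, even if $H$
is part of the input.

\begin{definition}
The \emph{type} of a vertex is the isomorphism class of the rooted tree of all
paths starting at it. A \emph{fork} of $H$ is a triple $(v,x,y)$ where $x\ne y$
are successors of $v$ of the same type. The graph $H$ is \emph{bunchy} if it has
no fork. It is a \emph{cycle of bunches} if, for every vertex, all edges leaving
it have the same target.
\end{definition}

\begin{remark}
State maps preserve types. The type of a vertex determines the multiset of the
types of its successors, and is determined by it. Equality of types is decided
in polynomial time by partition refinement. The types of $H$ are the vertices of
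its minimal right-resolving factor, so our definition of bunchy graphs agrees
with that of~\cite{macdonald}. Every cycle of bunches is bunchy.
\end{remark}

\begin{example}\label{ex:graphs}
The following targets will serve as running examples.
\begin{enumerate}[label=(\arabic*)]
\item For $A=(d)$, a right-resolver is a road colouring with $d$ colours. This
  graph is a cycle of bunches.
\item For $A=\mat{1&1\\1&1}$, a state map colours the vertices so that each has
  one successor of either colour.
\item For $A=\mat{2&1\\2&1}$, each vertex must have two successors of the first
  colour and one of the second.
\item For the \emph{triangle} $A=\mat{0&1&1\\1&0&1\\1&1&0}$, each vertex and its
  two successors must receive three different values.
\item The \emph{reflexive path} $A=\mat{1&1&0\\1&1&1\\0&1&1}$ has vertices
  $x,v,y$, in this order. The vertices $x$ and $y$ have the same type, so
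  $(v,x,y)$ is a fork.
\end{enumerate}
\end{example}

Let $\A$ be a finite set with finitely many relations. An instance of
$\CSP(\A)$ is a conjunction of constraints $R(z_1,\dots,z_k)$, where $R$ is a
relation of $\A$, and the question is whether it is satisfiable. A
\emph{polymorphism} of $\A$ is an operation that preserves each relation when
applied coordinatewise. An operation $g$ of arity at least $3$ is a \emph{weak
near-unanimity operation} if $g(a,\dots,a)=a$ and
$g(b,a,\dots,a)=g(a,b,\dots,a)=\dots=g(a,\dots,a,b)$ for all $a,b$.

\begin{theorem}[Bulatov \cite{bulatov}, Zhuk \cite{zhuk}]\label{thm:csp}
Suppose that all singletons are relations of $\A$. If $\A$ has a weak
near-unanimity polymorphism, then $\CSP(\A)$ is in P. Otherwise it is
NP-complete.
\end{theorem}

We also use the NP-completeness of $3$-colourability, and of one-in-three and
not-all-equal satisfiability for clauses of three unnegated
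variables~\cite{schaefer}.

\section{Hubs and Pinned Graphs}
\label{sec:hubs}

In this section we show how to prescribe the values of chosen vertices inside a
strongly connected graph. The idea is to copy a long path. If the copy and the
original end with different values, then the values along the original must be
eventually periodic. A sufficiently rich path excludes this.

\begin{assumptions}
In this section $H$ is not a cycle of bunches. We fix a vertex $s$ and two
distinct edges $e,f$ leaving it. Let $\alpha$ and $\beta$ be shortest closed
paths at $s$ that begin with $e$ and $f$, respectively. They have length at most
$n$ and visit $s$ only at their ends.
\end{assumptions}

\begin{construction}\label{con:hub}
Let $a_1,\dots,a_k\in V(H)$ and $m\ge n$. The \emph{hub} of depth $m$ with exit
labels $a_1,\dots,a_k$ is built in three steps. Put $a_0=s$ and $N=m+2k+2$.
\begin{enumerate}[label=(\arabic*)]
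\item \emph{Core and trunk.} Start with a copy of $H$, called the \emph{core}.
  Replace its edge $e$ by a new path from $s$ to $t(e)$, the \emph{trunk}, which
  is a copy of the path $\alpha^Ne$. Each inner vertex of the trunk copies a
  vertex of $H$. Besides its trunk edge, it receives a copy of every other edge
  leaving that vertex, with target in the core. Call the resulting graph $X$.
  Let $s_1,\dots,s_N$ be the inner trunk vertices that copy $s$, in their order
  along the trunk. Note that $s_N$ has the successors that $s$ had in $H$.
\item \emph{Gates.} For $0\le i\le k$, the $i$-th \emph{gate} is the copy of $f$
  leaving $s_{m+2i+1}$. Let $X^-$ be $X$ without the gates. It is strongly
  connected. Choose a path $\gamma_i$ in $X^-$ from the core vertex $t(f)$ to
  the core vertex $a_i$, such that every path of length $n^2+1$ in $X^-$ occurs
  in $\gamma_i$ after its first $n^2$ edges.
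\item \emph{Leads.} For each $i$, if $\gamma_i$ has the vertices
  $x_0,\dots,x_L$, add new vertices $c_0,\dots,c_{L-1}$ and redirect the $i$-th
  gate to $c_0$. After all gates have been redirected, give $c_j$ a copy of each
  edge leaving $x_j$. These copies keep their targets, except that the copy of
  the next edge of $\gamma_i$ goes to $c_{j+1}$. For $i=0$ we put $c_L=s_N$. For
  $i\ge1$ the target $c_L$ is left unspecified, and the edge into it is the
  $i$-th \emph{exit}.
\end{enumerate}
Every vertex and every edge of the hub is ultimately a copy of one in $H$. We
denote this labelling by $\lambda$, and identify the vertices of $H$ with those
of the core.
\end{construction}

Since $H$ is fixed, the number of paths of length $n^2+1$ in $X^-$ is linear in
the size of $X$. Thus the hub can be constructed in time polynomial in $m+k$.

\begin{lemma}\label{lem:hub}
Let $G$ be a graph that contains the hub, with no further edges leaving hub
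vertices, and let the $i$-th exit end in $u_i$.
\begin{enumerate}[label=(\alph*)]
\item For every state map $h\colon G\to H$, the restriction $\theta$ of $h$ to
  the core is a state map $H\to H$, and $h(u_i)=\theta(a_i)$ for $1\le i\le k$.
\item If the rows of $A$ are distinct, then moreover $h=\theta\circ\lambda$ on
  the whole hub.
\item All hub vertices and all $u_i$ are reachable from $s$. From each hub
  vertex there is a path of length at most $5n$ to $s$ or to some $u_i$.
\item If a right-resolver $G\to H$ agrees with $\lambda$ on the hub, then
  $s\cdot w\beta=s$ for every closed path $w$ of $H$ at $s$ of length at most $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $\delta_a$ for the unit row vector of $a\in V(H)$. Condition
\eqref{eq:state} says that $\delta_{h(u)}A=\sum_{u'\in\out(u)}\delta_{h(u')}$.
Fix one lead and put
\[ d_j=\delta_{h(c_j)}-\delta_{h(x_j)}\qquad(0\le j\le L). \]
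For $j<L$, the multiset $\out(c_j)$ arises from $\out(x_j)$ by replacing one
occurrence of $x_{j+1}$ with $c_{j+1}$. Therefore
\begin{equation}\label{eq:defect}
  d_{j+1}=d_jA .
\end{equation}
We claim that $d_L=0$. Suppose not. Then all $d_j$ are nonzero, so $d_j$
determines $h(x_j)$. There are fewer than $n^2$ possible vectors $d_j$. By
\eqref{eq:defect}, the sequence $h(x_j)$ is therefore periodic from index $n^2$
on, with some period $p\le n^2$.

Take two edges of $X^-$ with the same source, and precede both by the same path
of length $n^2$. Both resulting paths occur in the periodic part of $\gamma_i$.
The target of either edge thus has the value of the vertex $p$ steps before it,
and that vertex lies on the common part. Hence the two targets have the same
value. It follows that every vertex of $X$ which is not the source of a gate is
mapped to a vertex of $H$ all of whose edges have the same target.

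As $m\ge n$, this applies to the first $n$ inner vertices of the trunk. Their
values either exhaust $V(H)$ or contain a cycle that no edge leaves. In both
cases $H$, being strongly connected, is a cycle of bunches. This contradiction
proves the claim.

For $i\ge1$ the claim gives $h(u_i)=\theta(a_i)$. For $i=0$ it gives
$h(s_N)=h(s)$. So condition \eqref{eq:state} for $h$ at $s_N$ is the same
condition for $\theta$ at $s$. The other core vertices have kept their edges,
and therefore $\theta$ is a state map.

(b) If the rows of $A$ are distinct, then $d_jA=0$ implies $d_j=0$. Hence
$h(c_j)=h(x_j)$ along every lead. In particular, the target of each gate has the
value $\theta(t(f))$. Now go backwards along the trunk. By induction, the
successors of an inner trunk vertex $u$ have the values
$\theta(\out(\lambda(u)))=\out(\theta(\lambda(u)))$, where $\out$ is taken in
$H$. Distinctness of the rows gives $h(u)=\theta(\lambda(u))$. Thus
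$h=\theta\circ\lambda$ on $X$, and consequently also on the leads.

(c) The first assertion is clear from the construction. Every vertex of $X$ has
a path of length at most $3n$ to $s$ in $X^-$. Indeed, in the core take a
shortest path of $H$; on the trunk, proceed to the next $s_j$ that is not the
source of a gate and then follow $\beta$.

For a lead vertex $c_j$, let $\pi$ be such a path for $x_j$. Continue $\pi$ by
the lift of $\beta$, or by the lift of $\alpha\beta$. This gives two paths to $s$
in $X^-$, of length at most $5n$, which differ in their first edge after $\pi$.
Follow the copies of their edges from $c_j$. Either we reach $c_L$ within $3n$
steps, or one of the two paths departs from $\gamma_i$. In the second case we
rejoin that path in $X^-$ and arrive at $s$. In the first case we are at some
$u_i$ or at $s_N$, and from $s_N$ the path $\beta$ leads to $s$.

(d) The source of every gate has distance greater than $m$ from $s$. Hence the
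lift of $w$ stays in $X^-$ and ends in $s$ or in some $s_j$ with $j\le m$. From
there the edge $f$ leads into the core, and the rest of $\beta$ leads to $s$.
\end{proof}

\begin{definition}
A \emph{pinned graph} is a graph $P$ together with a subgraph isomorphic to $H$,
its \emph{core}, and a set of \emph{pins} $(u,a)\in V(P)\times V(H)$. We require
that all edges leaving core vertices belong to the core, and that every vertex
has a path to the core. We call $P$ \emph{accessible} if every vertex outside the
core is reachable from a pinned vertex. A \emph{solution} of $P$ is a state map
$h\colon P\to H$ that is the identity on the core and satisfies $h(u)=a$ for
every pin $(u,a)$.
\end{definition}

\begin{proposition}\label{prop:close}
From an accessible pinned graph $P$ one can construct in polynomial time a
strongly connected graph $G$ for which the following statements are equivalent:
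\begin{enumerate}[label=(\alph*)]
\item $P$ has a solution.
\item $H\le_S G$.
\item $H\le_R G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(u_1,a_1),\dots,(u_k,a_k)$ be the pins. Extend the core of $P$ to a hub of
depth $m=5n+|V(P)|$ with exit labels $a_1,\dots,a_k$, and let the $i$-th exit end
in $u_i$. A shortest path to $s$ in $P$ does not use $e$, so it survives in $G$.
By Lemma~\ref{lem:hub}(c), every vertex of $G$ has a path of length at most $m$
to $s$. By the same lemma and accessibility, every vertex is reachable from $s$.

(a)$\Rightarrow$(b). A solution and the labelling $\lambda$ combine to a state
map. Choose a corresponding right-resolver that agrees with $\lambda$ on the hub.
Given two vertices with the same value, first read a path that takes one of them
to $s$. The other is then at a vertex $u$ of value $s$. Choose $w$ of length at
most $m$ with $u\cdot w=s$. By Lemma~\ref{lem:hub}(d) we have
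$u\cdot w\beta=s=s\cdot w\beta$.

(b)$\Rightarrow$(c) is trivial. For (c)$\Rightarrow$(a), let $h$ be a state map
of $G$ and let $\theta$ be as in Lemma~\ref{lem:hub}(a). By
Remark~\ref{rem:state}, $\theta$ comes from an automorphism. The restriction of
$\theta^{-1}\circ h$ to $V(P)$ is a solution.
\end{proof}

\section{Right-Resolving Factors}
\label{sec:res}

Once the value of one vertex is known, the value of any other vertex is confined
to a set that can be read off from a path between them. These sets are the
domains of our constraint language.

\begin{definition}
For $a\in V(H)$ and a sequence $w=\tau_1\cdots\tau_L$ of types, let $C(a,w)$ be
the set of endpoints of the paths of length $L$ from $a$ whose subsequent
vertices have the types $\tau_1,\dots,\tau_L$. The nonempty sets of this form are
the \emph{sorts} of $H$. (For $L=0$ we get the singletons.) The structure $\A_H$
has the domain $V(H)$. Its relations are the singletons and the relations
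\[
  R(C_0,\dots,C_d)=\{\,(b_0,\dots,b_d)\in C_0\times\dots\times C_d :
  b_1,\dots,b_d\text{ lists the multiset }\out(b_0)\,\},
\]
where $C_0,\dots,C_d$ are sorts and $d$ is the out-degree of the elements of
$C_0$.
\end{definition}

\begin{example}
In a bunchy graph all sorts are singletons. In Examples
\ref{ex:graphs}(2)--(4) every nonempty set of vertices is a sort. In the
reflexive path the sorts are the singletons and $\{x,y\}$.
\end{example}

To simulate a variable we need a vertex that can take every value in a given
sort. We obtain it from a power of $H$. An \emph{$r$-tuple} is a tuple of $r$
vertices of $H$ of a common type. A \emph{step} from one $r$-tuple to another
consists of an edge of $H$ in each coordinate. Let $D_r$ be the set of $r$-tuples
reachable by steps from the constant ones. The next proof is the usual argument
with relatively independent joinings.

\begin{lemma}\label{lem:return}
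From every tuple in $D_r$ some constant tuple is reachable.
\end{lemma}

\begin{proof}
Consider the following Markov chain on $D_r$. First choose a type $\tau$, with
probability equal to the proportion of edges that lead from the current vertex
to vertices of type $\tau$. This proportion depends only on the current type.
Then let each coordinate independently follow a uniformly random edge to a
vertex of type $\tau$. The transitions of positive probability are exactly the
steps.

Start the chain at a constant tuple. Conditionally on the sequence of types, the
coordinates are independent and identically distributed. So at each time the
tuple is constant with probability at least $n^{1-r}$. Hence some constant tuple
is recurrent. Since $H$ is strongly connected, all constant tuples lie in the
same recurrent class, and this class is $D_r$.
\end{proof}

\begin{construction}\label{con:probe}
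A \emph{fan} at an $r$-tuple is a set of steps from it that uses, in each
coordinate, every outgoing edge exactly once. Every step extends to a fan,
because all coordinates have the same number of edges into each type.
\begin{enumerate}[label=(\arabic*)]
\item We make $D_r$ a graph by choosing a fan at each tuple. At constant tuples
  we take the constant steps, so that these tuples form a copy of $H$, the core.
  At every other tuple we choose a fan containing the first step of a shortest
  route to a constant tuple, which exists by Lemma~\ref{lem:return}. Then $D_r$
  is a pinned graph without pins, and each of the $r$ projections is a solution.
\item For each sort $C$ fix a presentation $C=C(a,w)$, and put $r=|C|$ and
  $L=|w|$. Choose $r$ paths from $a$ along $w$ that end in the different
  elements of $C$. Together they form a sequence of steps
  $t_0\to\dots\to t_L$ in $D_r$. Its last tuple, which enumerates $C$, is denoted
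  by $t_C$. For $j<L$ fix a fan $F_j$ at $t_j$ containing the chosen step.
\item Let $u_1,\dots,u_q$ be vertices of a pinned graph that have the type of
  the elements of $C$. We attach a \emph{$C$-probe} to them as follows. If $L=0$,
  pin each $u_i$ to $a$. Otherwise take a fresh copy of $D_r$, glued along the
  core, and new vertices $b_{i,j}$ for $1\le i\le q$ and $0\le j<L$. The edges of
  $b_{i,j}$ are the steps of $F_j$, with targets in the fresh copy, except that
  the chosen step leads to $b_{i,j+1}$; here $b_{i,L}=u_i$. Pin each $b_{i,0}$
  to $a$, and discard the new vertices that are not reachable from these pins.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:probe}
A solution $h$ extends to a solution of the graph with the $C$-probe attached
iff $h(u_1)=\dots=h(u_q)\in C$.
\end{lemma}

\begin{proof}
The case $L=0$ is clear, so let $L>0$. If the common value is the $\ell$-th
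entry of $t_C$, use the $\ell$-th projection on the copy of $D_r$ and give
$b_{i,j}$ the $\ell$-th entry of $t_j$.

Conversely, consider an extension. All $b_{i,0}$ have the value $a$. If the
vertices $b_{i,j}$ have a value independent of $i$, then so do the $b_{i,j+1}$,
because the remaining successors of the $b_{i,j}$ are shared. Thus all $u_i$ have
the same value. By downward induction on $j$, the vertex $b_{i,j}$ has the type
of the entries of $t_j$. Hence the values of $b_{i,0},\dots,b_{i,L}$ form a path
from $a$ along $w$, and $h(u_i)\in C$.
\end{proof}

\begin{theorem}\label{thm:res}
If $\A_H$ has a weak near-unanimity polymorphism, then $\Res(H)$ is in P.
Otherwise both $\Res(H)$ and $\Sync(H)$ are NP-complete. In that case it is even
NP-hard to distinguish the graphs $G$ with $H\le_S G$ from those with
$H\not\le_R G$.
\end{theorem}

\begin{proof}
(a) We first reduce $\Res(H)$ to at most $n$ instances of $\CSP(\A_H)$. Given
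$G$, fix a vertex $u_0$ and a path from $u_0$ to each vertex $u$, taking the
empty path for $u_0$ itself. Let $w_u$ be the sequence of types of the vertices
after $u_0$ on this path. For every $a\in V(H)$ of the same type as $u_0$, the
sets $C_u=C(a,w_u)$ are sorts. Form the instance with variables $V(G)$ that has,
for every vertex $u$ with successors $u_1,\dots,u_d$, the constraint
$R(C_u,C_{u_1},\dots,C_{u_d})$ on $(u,u_1,\dots,u_d)$. Since state maps preserve
paths and types, the solutions of this instance are exactly the state maps with
$h(u_0)=a$. Theorem~\ref{thm:csp} now gives the first statement.

(b) Suppose that $\A_H$ has no weak near-unanimity polymorphism. Then $H$ is not
a cycle of bunches: otherwise every relation of $\A_H$ would have at most one
tuple, and the ternary minimum for any linear order would be such a
polymorphism. By Theorem~\ref{thm:csp} and Proposition~\ref{prop:close}, it
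suffices to turn an instance of $\CSP(\A_H)$ into an accessible pinned graph
that has a solution iff the instance is satisfiable.

Each occurrence of a variable in a constraint assigns a sort to it. If a
constraint has an empty relation, or a variable is assigned sorts of different
types, then the instance is unsatisfiable. We then output the core with one
vertex pinned to a different vertex, which is possible since $n\ge2$. Otherwise
we start from the core and proceed as follows.
\begin{enumerate}[label=(\roman*)]
\item For each variable $z$ choose one of its sorts $C$. Add the part of a fresh
  copy of $D_{|C|}$ that is reachable from $t_C$, glued along the core, and let
  $u_z$ be the vertex $t_C$ of this copy.
\item For each sort $C$ assigned to $z$, attach a $C$-probe to $u_z$.
\item For each constraint $R(C_0,\dots,C_d)$ on $(z_0,\dots,z_d)$, add a vertex
  $u$ with the successors $u_{z_1},\dots,u_{z_d}$. Since the relation is
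  nonempty, $u$ has the type of the elements of $C_0$. Attach a $C_0$-probe to
  the two vertices $u$ and $u_{z_0}$.
\end{enumerate}
The result is an accessible pinned graph of linear size. If $h$ is a solution,
then $z\mapsto h(u_z)$ satisfies the instance, by Lemma~\ref{lem:probe} and
condition \eqref{eq:state} at the vertices added in (iii). Conversely, take a
satisfying assignment. On the copy added for $z$, use the projection that sends
$u_z$ to the value of $z$. Give each vertex $u$ from (iii) the value of $z_0$, and
extend over the probes by Lemma~\ref{lem:probe}. This is a solution.
\end{proof}

Note that the reduction in (b) works whenever $H$ is not a cycle of bunches. So
any NP-hardness proof for $\CSP(\A_H)$ applies directly to $\Res(H)$ and
$\Sync(H)$.

\begin{corollary}\label{cor:three}
Suppose that three edges leaving some vertex of $H$ have targets of the same
type, and that these targets are not all equal. Then $\Res(H)$ and $\Sync(H)$ are
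NP-complete.
\end{corollary}

\begin{proof}
Let $v$ be the vertex, let $x,y,z$ be the three targets and $\tau$ their type,
and let $b_4,\dots,b_d$ be the remaining successors of $v$. Put $C=C(v,\tau)$. On
its three coordinates of sort $C$, the relation
$R(\{v\},C,C,C,\{b_4\},\dots,\{b_d\})$ consists of the permutations of $(x,y,z)$.
If two of $x,y,z$ coincide, this expresses one-in-three satisfiability. If they
are distinct, it expresses $3$-colourability, with one constraint and one fresh
variable for each edge.
\end{proof}

\begin{example}\label{ex:res}
We return to the targets of Example~\ref{ex:graphs}.
\begin{enumerate}[label=(\arabic*)]
\item For $A=(d)$, the problem $\Res(H)$ only asks whether all out-degrees
  equal $d$.
\item For $A=\mat{1&1\\1&1}$, the relations are conjunctions of constants and
  disequalities on two elements. Majority preserves them, so $\Res(H)$ is in P.
\item For $A=\mat{2&1\\2&1}$, both problems are NP-complete by
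  Corollary~\ref{cor:three}. In particular, deciding $H\le_R G$ and deciding
  $H\le_S G$ are NP-complete when both graphs are part of the input.
\item For the triangle, $\A_H$ contains the relation ``three distinct values''.
  So both problems are NP-complete already in out-degree two.
\item For the reflexive path, the relations are conjunctions of constants and of
  equalities and disequalities on $\{x,y\}$. They are preserved by the ternary
  operation that is majority on $\{x,y\}$ and returns $v$ if some argument is
  $v$. So $\Res(H)$ is in P.
\end{enumerate}
\end{example}

\section{Synchronizing Factors}
\label{sec:sync}

In the reduction of the previous section, synchronization came for free. We now
construct graphs in which right-resolvers are easy to find, but selecting a
synchronizing one is hard. The first step is to extract a single bit of freedom
from a fork.

\begin{lemma}\label{lem:switch}
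If $H$ is not bunchy, there are an accessible pinned graph $T$, a vertex $p$ of
$T$ outside the core, and a fork $(v,x,y)$ of $H$ with the following properties:
every solution of $T$ is determined by its value at $p$, and both $x$ and $y$
occur as such values.
\end{lemma}

\begin{proof}
A fork yields a sort $C$ with at least two elements. Take the core of $D_{|C|}$
together with the part reachable from $t_C$, and attach a $C$-probe to $t_C$.
This is an accessible pinned graph with at least two solutions. Add new pins as
long as at least two solutions remain, and call the result $T$.

If two distinct solutions of $T$ agree at a vertex $u$, then by maximality $u$ is
pinned to their common value. So at each vertex the solutions either all agree or
are pairwise different. They agree at pinned vertices and on the core, but not
everywhere. By accessibility, there is an edge from a vertex where they all have
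the same value $v$ to a vertex $p$ where they are pairwise different. Any two
values $x\ne y$ at $p$ are successors of $v$ and have the type of $p$.
\end{proof}

\begin{theorem}\label{thm:sync}
Let $A$ be a $0$-$1$ matrix with distinct rows. If $H$ is bunchy, then
$\Sync(H)$ is in P. Otherwise $\Sync(H)$ is NP-complete.
\end{theorem}

\begin{proof}
Since $H$ has no parallel edges, we may identify right-resolvers with state maps.
Reading an edge $a\to b$ moves a vertex of value $a$ to its unique successor of
value $b$.

If $H$ is bunchy, all sorts are singletons. A state map on a strongly connected
graph is then determined by its value at one vertex. We compute the at most $n$
candidates and test each of them.

Now let $H$ not be bunchy, and take $T$, $p$ and $(v,x,y)$ from
Lemma~\ref{lem:switch}. We reduce from not-all-equal satisfiability. Let the
clauses be $(z_j,z_j',z_j'')$ for $1\le j\le q$. The $j$-th clause is satisfied
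iff $z_j\ne z_j'$ or $z_j'\ne z_j''$. We introduce a \emph{choice node} $j$ and
two \emph{test nodes} $j^0,j^1$ for each clause, and a \emph{final node} $q+1$.
Each test node $\nu$ has two variables $z(\nu,0)$ and $z(\nu,1)$, namely
$z_j,z_j'$ for $\nu=j^0$ and $z_j',z_j''$ for $\nu=j^1$.

\smallskip
(a) \emph{The graph $G$.} It consists of two \emph{sheets}, indexed by
$\sigma\in\Z/2$. Sheet $\sigma$ has the following parts, and edges stay on their
sheet unless stated otherwise.

\emph{Regions and switches.} For each node $\nu$ and each $\tau\in\Z/2$ there is
a copy $H[\nu,\tau]$ of $H$, called a region. For each test node $\nu=j^i$ and
all $\tau,\kappa\in\Z/2$ there is a \emph{switch} $T[\nu,\tau,\kappa]$. This is a
copy of $T$ whose core vertices are identified with those of $H[j+1,\kappa]$.
Its copy of $p$ is denoted by $p[\nu,\tau,\kappa]$. In every region $H[\nu,\tau]$
we redirect the two edges $v\to x$ and $v\to y$:
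\begin{itemize}
\item for a choice node $\nu=j$, to $x$ in $H[j^0,\tau]$ and to $y$ in
  $H[j^1,\tau]$;
\item for a test node $\nu$, to $p[\nu,\tau,0]$ and $p[\nu,\tau,1]$;
\item for the final node, to $x$ and $y$ in the core of the hub of sheet
  $\sigma+\tau$.
\end{itemize}

\emph{Links.} Whenever $z(\nu,\tau)$ and $z(\nu',\tau')$ are the same variable,
including the case $(\nu,\tau)=(\nu',\tau')$, there is one link vertex for each
$\rho\in\Z/2$. It has an edge to $p[\nu,\tau,0]$ and an edge to the vertex
$p[\nu',\tau',1]$ of sheet $\sigma+\rho$. It also has an edge to each successor
of $v$ other than $x,y$, taken in the core of the hub.

\emph{Hub.} Both sheets carry a copy of the same hub. Its depth $m$ is $6n$ plus
the number of vertices of $G$ outside the hubs. It has the following exits:
\begin{itemize}
\item one to each region vertex, labelled by the vertex of $H$ that it copies;
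\item one for each pin $(u,a)$ of each switch, ending in $u$ and labelled by $a$;
\item one to each link, labelled by $v$;
\item one to each core vertex $a$ of the other hub, labelled by $a$;
\item a \emph{starting exit}, labelled by $v$, to the vertex $v$ of $H[1,\sigma]$.
\end{itemize}
Exchanging the sheets preserves all edges except the two starting exits.

The graph $G$ has polynomial size. In each region every vertex has a path to
$v$, and in each switch every vertex has a path to its core. So every vertex
outside the hubs has a path to the core of a hub. By Lemma~\ref{lem:hub}(c),
every vertex of $G$ therefore has a path of length at most $m$ to the vertex $s$
of one of the two hubs. From either of these two vertices all of $G$ is
reachable, through the exits and by accessibility of $T$. Thus $G$ is strongly
connected.

\smallskip
(b) \emph{State maps correspond to assignments.} Let $h\colon G\to H$ be a state
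map. By Lemma~\ref{lem:hub}(a) it induces an automorphism on the core of each
hub, and the exits between the hubs force the two automorphisms to coincide.
Composing with an automorphism of $H$ does not affect synchronization, so we may
assume that both are the identity. Then $h=\lambda$ on the hubs by
Lemma~\ref{lem:hub}(b). By Lemma~\ref{lem:hub}(a), each region vertex has the
value of the vertex it copies, each link has the value $v$, and $h$ induces a
solution of $T$ on each switch.

Condition \eqref{eq:state} at the vertex $v$ of a test region $H[\nu,\tau]$ says
that $p[\nu,\tau,0]$ and $p[\nu,\tau,1]$ have the values $x$ and $y$ in some
order. Call the index $\kappa$ with $h(p[\nu,\tau,\kappa])=x$ the \emph{bit} of
the region. Condition \eqref{eq:state} at the links says that this bit depends
only on the variable $z(\nu,\tau)$, and not on the occurrence or the sheet. So $h$
defines an assignment of bits to the variables. By Lemma~\ref{lem:switch}, the
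assignment determines $h$ on the switches. In particular, $h$ is invariant under
exchanging the sheets.

Conversely, every assignment arises from a state map: use the values just
described, and on each switch use the solution of $T$ with the required value
$x$ or $y$ at $p$.

\smallskip
(c) \emph{The motion of pairs.} Fix $h$ as in (b), and consider pairs of
vertices on opposite sheets. Call such a pair \emph{aligned} if its vertices are
exchanged with the sheets. Call it \emph{split at $\nu$} if its vertices are
copies of the same vertex of $H$, one in a region $H[\nu,0]$ and the other in a
region $H[\nu,1]$. Reading edges of $H$ has the following effect.
\begin{enumerate}[label=(\roman*)]
\item An aligned pair stays aligned, unless it passes through the starting
  exits. Then it becomes split at the node $1$.
\item A pair split at $\nu$ stays split at $\nu$ until one of the edges $v\to x$
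  and $v\to y$ is read. If $\nu=j$ is a choice node, the pair then becomes split
  at $j^0$ or $j^1$, respectively.
\item If $\nu$ is the final node, either of these edges merges the pair. Indeed,
  the vertex with $\tau=1$ changes its sheet and the vertex with $\tau=0$ does
  not.
\item Let $\nu=j^i$ be a test node, and let $\kappa_0,\kappa_1$ be the bits of
  its two variables. The edge $v\to x$ moves the pair to $p[\nu,0,\kappa_0]$ and
  $p[\nu,1,\kappa_1]$. The edge $v\to y$ moves it to $p[\nu,0,\kappa_0+1]$ and
  $p[\nu,1,\kappa_1+1]$. In either case the two switches have the same value at
  $p$, and hence carry the same solution of $T$. The pair therefore occupies
  copies of the same vertex of $T$ until it enters the regions of the node $j+1$,
  and some path does take it there. It arrives split at $j+1$ if
  $\kappa_0\ne\kappa_1$, and aligned if $\kappa_0=\kappa_1$.
\end{enumerate}

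\smallskip
(d) \emph{The map $h$ is synchronizing iff its assignment satisfies all clauses.}
Let $\Pi$ be the aligned pair formed by the vertices $s$ of the two hubs.

Suppose that the $j$-th clause is violated. By (c), no path takes $\Pi$ to a pair
split at $j+1$ or at a later node. Hence the two vertices always remain on
opposite sheets, and $h$ is not synchronizing.

Suppose that all clauses are satisfied. We move $\Pi$ through the starting
exits, and at each choice node we select a test whose two variables differ. By
(c), the pair reaches the final node split and is then merged. Now take any two
vertices with the same value. Move the first to the vertex $s$ of some hub. Then
move the second to the vertex $s$ of some hub by a path $w$ of length at most
$m$, and read $\beta$. By Lemma~\ref{lem:hub}(d), each of the two vertices is now
the vertex $s$ of a hub. So they coincide or form the mergeable pair $\Pi$. Thus
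$h$ is synchronizing.

By (b) and (d), we have $H\le_S G$ iff the clauses are satisfiable.
\end{proof}

\begin{example}
The adjacency matrix of the reflexive path is a $0$-$1$ matrix with distinct
rows, and this graph has a fork. Hence $\Sync(H)$ is NP-complete, whereas
$\Res(H)$ is in P by Example~\ref{ex:res}(5).
\end{example}

\section{Conclusions and Future Work}
\label{sec:con}

We have determined the complexity of the right-resolving factor problem for every
strongly connected target. For the synchronizing factor problem we have done so
whenever the adjacency matrix is a $0$-$1$ matrix with distinct rows, and
whenever $\A_H$ has no weak near-unanimity polymorphism. In particular, unless
$\mathrm{P}=\mathrm{NP}$, there is no efficient criterion for $H\le_S G$ that
extends the road colouring theorem to all targets with two vertices.

Our results do not classify $\Sync(H)$ when $\A_H$ has a weak near-unanimity
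polymorphism and $H$ has parallel edges or two equal rows. Both hypotheses of
Theorem~\ref{thm:sync} are used in its proof. Parallel edges can be recoloured
independently on the two sheets, and equal rows can destroy the rigidity of the
hub. The smallest target with equal rows that is left open is
$A=\mat{1&1\\1&1}$, the variant of road colouring in which vertices are coloured
instead of edges. Bunchy targets with parallel edges are closely tied to the
bunchy factor conjecture of~\cite{macdonald}, which we do not address.

\end{document}
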